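\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gK}{\mathfrak K}
\newcommand{\dN}{\mathbb N}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Step halving and the Trotter product formula\\
for evolution equations on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the equation
\[
u'(t)=-(A+B(t))u(t),\qquad t\in[0,T],
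\]
where $A\ge I$ and $B(t)\ge0$ are self-adjoint, $B(\cdot)A^{-\alpha}$ is
essentially bounded for some $\alpha\in[0,1)$, and
$A^{-\alpha}B(\cdot)A^{-\alpha}$ is H\"older continuous of order
$\beta\in(0,1)$. Neidhardt, Stephan and Zagrebnov proved that for
$\beta>2\alpha-1$ the Trotter products converge in the operator norm at the
rate $n^{-\beta}$. We give a short proof of this theorem. It compares the
products with $n$ and $2n$ steps by means of two elementary lemmas, and needs
no regularity estimate for the exact solution. The proof also covers the case
$\beta=2\alpha-1$. An example shows that the statement is false for
$\beta<2\alpha-1$.
\end{abstract}

\section{Introduction}\label{sec:1}

Products of semigroups have been used to solve linear evolution equations
since the 1950s. Kato \cite{Kato} froze a time-dependent generator on short
intervals, and Trotter \cite{Trotter} split a generator into two summands.
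Both devices can be applied at once to the problem
\begin{equation}\label{eq:cauchy}
u'(t)=-(A+B(t))u(t),\qquad u(s)=x,\qquad s,t\in\cI:=[0,T],\quad s\le t,
\end{equation}
in a separable Hilbert space $\gH$. We study the resulting error under the
hypotheses of Neidhardt, Stephan and Zagrebnov \cite{NSZ}.

\begin{assump}\leavevmode
\begin{enumerate}[label=(S\arabic*)]
\item The operators $A\ge I$ and $B(t)\ge0$, $t\in\cI$, are self-adjoint in
$\gH$, and $t\mapsto(I+B(t))^{-1}$ is strongly measurable.
\item For some $\alpha\in[0,1)$ and $C>0$ one has
$\dom(A^\alpha)\subseteq\dom(B(t))$ and $\|B(t)A^{-\alpha}\|\le C$ for a.e.\
$t\in\cI$, and $t\mapsto B(t)A^{-\alpha}$ is strongly measurable.
\item For some $\beta\in(0,1)$ and $L>0$,
\[
\|A^{-\alpha}(B(t)-B(s))A^{-\alpha}\|\le L|t-s|^\beta,\qquad t,s\in\cI.
\]
\end{enumerate}
\end{assump}

Let $U(t,s)$ be the propagator of \eqref{eq:cauchy}, defined on
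$\Delta_0:=\{(t,s):0<s\le t\le T\}$; see Section~\ref{sec:2}. With
$h=(t-s)/n$ and $t_j=s+jh$, its two product approximations are
\begin{equation}\label{eq:V}
\begin{split}
V_n(t,s)&:=e^{-hA}e^{-hB(t_{n-1})}\cdots e^{-hA}e^{-hB(t_0)},\\
\wt V_n(t,s)&:=e^{-hB(t_n)}e^{-hA}\cdots e^{-hB(t_1)}e^{-hA}.
\end{split}
\end{equation}
The main theorem of \cite{NSZ} says that (S1)--(S3) and $\beta>2\alpha-1$
imply
\begin{equation}\label{eq:intro1}
\esssup_{(t,s)\in\Delta_0}\|U(t,s)-V_n(t,s)\|\le\frac{R_\beta}{n^\beta},
\qquad n\in\dN,
\end{equation}
and likewise for $\wt V_n$. It is formulated there for the operators
$\cK_0=\partial_t+A$, $\cB=B(\cdot)$ and $\cK=\cK_0+\cB$ in $L^2(\cI,\gH)$,
where it reads
\begin{equation}\label{eq:intro2}
\sup_{\tau\ge0}\big\|e^{-\tau\cK}-\big(e^{-\tau\cK_0/n}e^{-\tau\cB/n}\big)^n\big\|
\le\frac{R_\beta}{n^\beta},\qquad n\in\dN.
\end{equation}
Before that, Ichinose and Tamura \cite{IT} had obtained the rate $\log(n)/n$
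in the Lipschitz case $\beta=1$, which we do not treat. In Banach spaces the
rate $n^{-(\beta-\alpha)}$ was proved for $\beta>\alpha$ in \cite{NSZ-Banach}.
The scalar case is analysed in \cite{NSZ-Remarks}, and trace-norm bounds are
derived from \eqref{eq:intro1} in \cite{Zag}.

Our purpose is to give a simpler proof of \eqref{eq:intro1} and
\eqref{eq:intro2}. The only earlier proof known to us is that of \cite{NSZ},
which compares each Trotter step with the exact semigroup. It rests on seven
lemmas, two of which refer to \cite{NSZ-Banach} for their proofs. They include
smoothing estimates for $e^{-\tau\cK}$, three differently weighted bounds for
the local error, and an interpolation step based on the Heinz inequality.
A nonlinear induction then transfers the smoothing from $e^{-\tau\cK}$ to the
products.

We compare one Trotter step with two steps of half the length instead. For
$P=e^{-h\cK_0}$ and $Q=e^{-h\cB}$ the difference is
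\begin{equation}\label{eq:key}
P^2Q^2-(PQ)^2=P\,[P,Q]\,Q.
\end{equation}
The commutator is estimated by the spectral theorem, and the smoothing of the
products follows from a linear recursion that compares them with the powers of
$P$. Together these two facts show that the products with $n$ and $2n$ steps
differ by $O(n^{-\beta})$, and a geometric series gives \eqref{eq:intro2}. The
semigroup $e^{-\tau\cK}$ enters only when Trotter's classical theorem
identifies the limit. Thus its smoothing estimates, the three local error
bounds and the interpolation step are not needed. A single weight
$A^{-(1+\beta)/2}$ serves for all parameters, including the endpoint
$\beta=2\alpha-1$, which is excluded in \cite{NSZ}.

Several ingredients are known. K\"uhnemund and Wacker \cite{KW} combined
dyadic refinement with a commutator bound to prove strong convergence of
Trotter products. The same principle underlies the multiplicative sewing
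lemmas of \cite{FLM,GHN}, which also yield Trotter formulae. Telescoping with
fractional powers of $A$ on both sides of a local error, and the use of a
smoothing bound for the products, come from \cite{IT,NSZ}. The discrete
variation of constants formula by which we prove that bound is a standard tool
of numerical analysis, cf.\ \cite{HO}. Our contribution is to combine these
ideas into an operator-norm argument that involves the products alone.

Section~\ref{sec:2} sets up the evolution semigroups. The two lemmas are in
Section~\ref{sec:3.1} and the theorem is in Section~\ref{sec:3.2}.
Section~\ref{sec:4}, which is not needed for the proof, shows that the
condition $\beta\ge2\alpha-1$ cannot be weakened.

\medskip\noindent
\textbf{Notation:} We write $[F,G]=FG-GF$ and $\dN=\{1,2,\dots\}$. Empty sums
are zero. As in \cite{NSZ}, the generator of a semigroup $e^{-\tau\cK}$ is
$\cK$ rather than $-\cK$.

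\section{Evolution semigroups}\label{sec:2}

In this section we assume only (S1) and (S2). On $\gK:=L^2(\cI,\gH)$ let
\[
(\cA f)(t):=Af(t),\qquad(\cB f)(t):=B(t)f(t),
\]
with their maximal domains. The operators $\cA\ge I$ and $\cB\ge0$ are
self-adjoint, and bounded Borel functions of them act pointwise in $t$
\cite[Theorem XIII.85]{RS}. Let $S(\tau)$, $\tau\ge0$, be the right shift:
$(S(\tau)f)(t)=f(t-\tau)$ for $t\ge\tau$, and $(S(\tau)f)(t)=0$ for $t<\tau$.
Both $S(\tau)$ and $S(\tau)^*$ commute with bounded functions of $\cA$. We
denote by $\cK_0$ the generator of the contraction semigroup
\[
e^{-\tau\cK_0}:=e^{-\tau\cA}S(\tau).
\]
Since $x^\sigma e^{-x}\le1$ for $x\ge0$ and $\sigma\in[0,1]$, we have
\begin{equation}\label{eq:free}
\|\cA^\sigma e^{-\tau\cK_0}\|\le\tau^{-\sigma},\qquad
\|\cA^\sigma(e^{-\tau\cK_0})^*\|\le\tau^{-\sigma},\qquad\tau>0.
\end{equation}

In particular $\|\cB e^{-\tau\cK_0}\|\le C\tau^{-\alpha}$. As $\cB$ is closed,
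the Laplace transform gives $\dom(\cK_0)\subseteq\dom(\cB)$ and
$\|\cB(\cK_0+\lambda)^{-1}\|\le C\,\Gamma(1-\alpha)\lambda^{\alpha-1}$ for
$\lambda>0$. So $\cK:=\cK_0+\cB$ is accretive on $\dom(\cK_0)$, and
$\cK+\lambda$ is onto for large $\lambda$. By the Lumer--Phillips theorem,
$\cK$ generates a contraction semigroup. Put
\[
\cU(\tau):=e^{-\tau\cK},\qquad
\cT(\tau):=e^{-\tau\cK_0}e^{-\tau\cB},\qquad
\wt\cT(\tau):=e^{-\tau\cB}e^{-\tau\cK_0}.
\]
Trotter's theorem \cite{Trotter} states that if two operators and their sum
generate strongly continuous contraction semigroups, then the products converge
strongly to the semigroup of the sum. Hence
\begin{equation}\label{eq:trotter}
\lim_{n\to\infty}\cT(\tau/n)^nf=\cU(\tau)f,\qquad f\in\gK,\quad\tau\ge0.
\end{equation}

From $(\cT(h)f)(s+h)=e^{-hA}e^{-hB(s)}f(s)$ we obtain by iteration
\begin{equation}\label{eq:repV}
(\cT(\tau/n)^nf)(s+\tau)=V_n(s+\tau,s)f(s)\quad\text{for a.e. }s\in(0,T-\tau),
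\end{equation}
while $(\cT(\tau/n)^nf)(t)=0$ for $t<\tau$. The same holds for $\wt\cT$ and
$\wt V_n$. By \eqref{eq:trotter}, also $(\cU(\tau)f)(t)=0$ for $t<\tau$. In
particular, $\cU(\tau)$ and both products vanish for $\tau\ge T$.

Finally, there is a unique propagator $\{U(t,s)\}_{(t,s)\in\Delta_0}$ such that
\begin{equation}\label{eq:repU}
(\cU(\tau)f)(s+\tau)=U(s+\tau,s)f(s)\quad\text{for a.e. }s\in(0,T-\tau),
\end{equation}
see \cite[Theorems 1.2 and 3.3]{NSZ-Banach}. Here a propagator is a bounded,
strongly continuous family with $U(t,t)=I$ and $U(t,r)U(r,s)=U(t,s)$. This is
how $U$ is defined in \cite{NSZ}. We use it only to pass from
\eqref{eq:intro2} to \eqref{eq:intro1}.

\section{Results}\label{sec:3}

Throughout this section (S1)--(S3) hold and $\beta\ge2\alpha-1$. We fix
\[
\gamma:=\frac{1+\beta}{2},\qquad W:=\cA^{-\gamma},\qquad b:=\frac{2}{1-\gamma},
\]
so that $\alpha\le\gamma$ and $\beta<\gamma<1$. The operator $W$ commutes with
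$e^{-h\cK_0}$. The function $[W\cB W,S(h)]f$ equals
$A^{-\gamma}(B(t)-B(t-h))A^{-\gamma}f(t-h)$ for $t\ge h$ and vanishes for
$t<h$. Since $\|A^{\alpha-\gamma}\|\le1$, the assumptions (S2) and (S3) give
\begin{equation}\label{eq:hyp}
\|\cB W\|\le C,\qquad\|[W\cB W,S(h)]\|\le Lh^\beta.
\end{equation}

For a step $h\in(0,T]$ we abbreviate
\[
P:=e^{-h\cK_0},\qquad Q:=e^{-h\cB},\qquad Y:=I-Q,\qquad
X_m=X_m(h):=(PQ)^{m-1}P.
\]
The spectral theorem and $0\le1-e^{-x}\le x$ yield
\begin{equation}\label{eq:Y}
\|WY\|=\|YW\|\le Ch.
\end{equation}
We shall use twice the inequality
\begin{equation}\label{eq:sum}
\sum_{j=1}^{m-1}\frac{h}{((m-j)h)^\gamma(jh)^\gamma}
\le\frac{2}{(mh)^\gamma}\sum_{j=1}^{m-1}\frac{h}{(jh)^\gamma}
\le b\,(mh)^{1-2\gamma},
\end{equation}
whose first step follows from $m^\gamma\le(m-j)^\gamma+j^\gamma$.

\subsection{Auxiliary estimates}\label{sec:3.1}

The first lemma says that the products smooth as the free semigroup does, up
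to a constant.

\begin{lem}\label{lem:smooth}
There is a constant $M$, depending only on $C$, $\beta$ and $T$, such that
\[
\|FX_m\|\le\frac{M}{(mh)^\gamma}\|FW\|
\qquad\text{and}\qquad
\|X_mF\|\le\frac{M}{(mh)^\gamma}\|WF\|
\]
for every bounded operator $F$ on $\gK$ and all $m\in\dN$, $h>0$ with
$mh\le T$.
\end{lem}

\begin{proof}
For the first estimate it suffices to show that
$a_m:=\|\cA^\gamma X_m\|\le M(mh)^{-\gamma}$. Iterating
$X_{m+1}=PX_m-PYX_m$ from $X_1=P$ gives
\[
X_m=P^m-\sum_{j=1}^{m-1}P^{m-j}YX_j.
\]
Hence, by \eqref{eq:free} and \eqref{eq:Y},
\[
a_m\le\frac1{(mh)^\gamma}+\sum_{j=1}^{m-1}\frac{Ch}{((m-j)h)^\gamma}\,a_j.
\]
Choose $\delta\in(0,T]$ with $2Cb\,\delta^{1-\gamma}\le1$. We claim that
$a_m\le2(mh)^{-\gamma}$ if $m=1$ or $mh\le\delta$. For $m=1$ the sum is empty.
If $mh\le\delta$ and the claim holds for all $j<m$, then \eqref{eq:sum} gives
\[
a_m\le(mh)^{-\gamma}\big(1+2Cb\,(mh)^{1-\gamma}\big)\le2(mh)^{-\gamma}.
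\]
If $\delta<mh\le T$, let $k:=\max\{1,\lfloor\delta/h\rfloor\}$, so that
$k\le m$ and $kh\ge\delta/2$. Since $X_m=X_k(QP)^{m-k}$ and $\|QP\|\le1$, we
get $a_m\le a_k\le2(2/\delta)^\gamma$. Thus $M:=2(2T/\delta)^\gamma$ works in
both cases.

We have used only that $P$ is a contraction and that
$\|\cA^\gamma P^j\|\le(jh)^{-\gamma}$. By \eqref{eq:free} the argument
therefore applies to $X_m^*=(P^*Q)^{m-1}P^*$ as well. Taking adjoints gives
the second estimate.
\end{proof}

The second lemma bounds the defect in \eqref{eq:key}.

\begin{lem}\label{lem:comm}
Let $D:=[P,Q]Q$ and $N:=L+2C+3C^2T^{1-\beta}$. Then, for $0<h\le T$,
\[
\|WD\|\le2Ch\qquad\text{and}\qquad\|WDW\|\le Nh^{1+\beta}.
\]
\end{lem}

\begin{proof}
Since $W$ commutes with $P$, we have $W[P,Q]=[WY,P]$. By \eqref{eq:Y} this
operator has norm at most $2Ch$, which gives the first estimate.

Put $Z:=WYW$, and write $P=ES$ with $E:=e^{-h\cA}$ and $S:=S(h)$. From
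$QW=W-YW$ we obtain
\begin{equation}\label{eq:three}
WDW=[Z,P]-[WY,P]\,YW=[Z,E]\,S+E\,[Z,S]-[WY,P]\,YW.
\end{equation}
The last term has norm at most $2C^2h^2$. Next, $1-e^{-x}\le x^\beta$ and
$\beta<\gamma$ give $\|(I-E)W\|\le h^\beta$, so
\[
\|[Z,E]\|=\|[Z,I-E]\|\le2\,\|YW\|\,\|(I-E)W\|\le2Ch^{1+\beta}.
\]
Finally, $0\le x-(1-e^{-x})\le x^2/2$ and the spectral theorem for $\cB$ give
\[
0\le\langle(hW\cB W-Z)f,f\rangle\le\tfrac12h^2\|\cB Wf\|^2,\qquad f\in\gK.
\]
Thus $\|hW\cB W-Z\|\le\frac12C^2h^2$, and \eqref{eq:hyp} yields
$\|[Z,S]\|\le Lh^{1+\beta}+C^2h^2$. Insert the three bounds into
\eqref{eq:three} and use $h^2\le T^{1-\beta}h^{1+\beta}$.
\end{proof}

\subsection{Main results}\label{sec:3.2}

\begin{thm}\label{thm:main}
Suppose that \textup{(S1)--(S3)} hold with $\beta\ge2\alpha-1$. Then
\[
\sup_{\tau\ge0}\|\cU(\tau)-\cT(\tau/n)^n\|\le\frac{R_\beta}{n^\beta},
\qquad n\in\dN,
\]
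where $R_\beta$ depends only on $C$, $L$, $\beta$ and $T$.
\end{thm}

\begin{proof}
The difference vanishes for $\tau=0$ and for $\tau\ge T$. Let $0<\tau<T$, and
put $\Pi_n:=\cT(\tau/n)^n$ and $h:=\tau/(2n)$. Then $\Pi_n=(P^2Q^2)^n$ and
$\Pi_{2n}=(PQ)^{2n}$. We telescope, using \eqref{eq:key} and
$(P^2Q^2)^j=X_j(2h)Q^2$ for $j\ge1$:
\begin{align*}
\Pi_n-\Pi_{2n}
&=\sum_{j=0}^{n-1}(PQ)^{2(n-1-j)}\,PD\,(P^2Q^2)^j\\
&=X_{2n-1}(h)\,D+\sum_{j=1}^{n-1}X_{2(n-j)-1}(h)\,D\,X_j(2h)\,Q^2.
\end{align*}
Apply Lemma~\ref{lem:smooth} with the steps $h$ and $2h$, noting that
$2(n-j)-1\ge n-j$. Then apply Lemma~\ref{lem:comm} and \eqref{eq:sum}. This
gives
\begin{align*}
\|\Pi_n-\Pi_{2n}\|
&\le\frac{M\|WD\|}{(nh)^\gamma}
+\sum_{j=1}^{n-1}\frac{M^2\|WDW\|}{((n-j)h)^\gamma(jh)^\gamma}\\
&\le\frac{2CM(nh)^{1-\gamma}}{n}+bM^2N\,h^\beta(nh)^{1-2\gamma}.
\end{align*}
Since $1-2\gamma=-\beta$ and $nh\le T$, we have shown that
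\[
\|\Pi_n-\Pi_{2n}\|\le\frac{R}{n^\beta},\qquad n\in\dN,\qquad
R:=2CMT^{1-\gamma}+bM^2N.
\]
Adding these bounds for $n,2n,\dots,2^{k-1}n$ gives
\[
\|\Pi_nf-\Pi_{2^kn}f\|\le\frac{R}{1-2^{-\beta}}\,\frac{\|f\|}{n^\beta},
\qquad f\in\gK,\quad k\in\dN.
\]
By \eqref{eq:trotter}, $\Pi_{2^kn}f\to\cU(\tau)f$ as $k\to\infty$. This proves
the theorem with $R_\beta:=R/(1-2^{-\beta})$.
\end{proof}

\begin{cor}\label{cor:reverse}
Under the hypotheses of Theorem~\ref{thm:main}, and with
$\wt R_\beta:=R_\beta+2CMT^{1-\gamma}$,
\[
\sup_{\tau\ge0}\|\cU(\tau)-\wt\cT(\tau/n)^n\|\le\frac{\wt R_\beta}{n^\beta},
\qquad n\in\dN.
\]
\end{cor}

\begin{proof}
Again we may assume $0<\tau<T$. For $h:=\tau/n$ we have
\[
\wt\cT(h)^n-\cT(h)^n=QX_n-X_nQ=X_nY-YX_n.
\]
By Lemma~\ref{lem:smooth} and \eqref{eq:Y}, the norm of this operator is at
most $2CMh\tau^{-\gamma}\le2CMT^{1-\gamma}/n$.
\end{proof}

It remains to restate these bounds in the space $\gH$.

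\begin{thm}\label{thm:prop}
Under the hypotheses of Theorem~\ref{thm:main}, for all $n\in\dN$,
\[
\esssup_{(t,s)\in\Delta_0}\|U(t,s)-V_n(t,s)\|\le\frac{R_\beta}{n^\beta},
\qquad
\esssup_{(t,s)\in\Delta_0}\|U(t,s)-\wt V_n(t,s)\|\le\frac{\wt R_\beta}{n^\beta}.
\]
\end{thm}

\begin{proof}
The norm of a multiplication operator is the essential supremum of the
pointwise norms. So \eqref{eq:repV} and \eqref{eq:repU} give, for each
$\tau\in(0,T)$,
\[
\esssup_{0<s<T-\tau}\|U(s+\tau,s)-V_n(s+\tau,s)\|
=\|\cU(\tau)-\cT(\tau/n)^n\|\le R_\beta n^{-\beta}.
\]
The map $(h,r)\mapsto e^{-hB(r)}$ is strongly continuous in $h$ and strongly
measurable in $r$, hence jointly strongly measurable. Each map
$(t,s)\mapsto(h,t_j)$ in \eqref{eq:V} is linear and invertible, and $\gH$ is
separable. Therefore $\|U(t,s)-V_n(t,s)\|$ is measurable on $\Delta_0$, and
Fubini's theorem yields the first estimate. The second follows in the same way
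from Corollary~\ref{cor:reverse}.
\end{proof}

\section{Example}\label{sec:4}

For commuting operators the Trotter error reduces to the error of a Riemann
sum, as in the scalar examples of \cite{NSZ-Remarks}. A direct sum of scalar
problems shows that $\beta=2\alpha-1$ is the exact threshold.

\begin{thm}
Let $\frac12<\alpha<1$, $0<\beta\le2\alpha-1$ and $T=1$. There are operators
satisfying \textup{(S1)--(S3)} for which
\[
\esssup_{(t,s)\in\Delta_0}\|U(t,s)-V_n(t,s)\|\ge\frac{1}{2e\,n^\theta},
\qquad n\in\dN,\qquad\theta:=\beta\,\frac{1-\alpha}{\alpha-\beta}.
\]
\end{thm}

\begin{proof}
Let $\gH=\ell^2(\dN)$ with its standard basis $(e_k)$. Put
$\lambda_k:=k^{\beta/(\alpha-\beta)}$ and $h_k:=1/(k\lambda_k)$, so that
$h_k^\beta=\lambda_k^{-\alpha}$. Define diagonal operators by
\[
Ae_k:=\lambda_ke_k,\qquad B(t)e_k:=q_k(t)e_k,\qquad
q_k(t):=\lambda_k^\alpha\big(1-\cos(2\pi t/h_k)\big).
\]
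Then (S1) holds, and (S2) holds with $C=2$. Assumption (S3) follows from
\[
\lambda_k^{-2\alpha}|q_k(t)-q_k(s)|
\le h_k^\beta\min\{2,\,2\pi|t-s|/h_k\}\le2\pi|t-s|^\beta.
\]
By \eqref{eq:trotter}--\eqref{eq:repU} and the convergence of Riemann sums,
\[
U(t,s)e_k=\exp\Big(-\lambda_k(t-s)-\int_s^tq_k(r)\,dr\Big)e_k.
\]
The function $\|(U(t,s)-V_n(t,s))e_n\|$ extends continuously to the closure of
$\Delta_0$, so its essential supremum is at least its value at
$(t,s)=(nh_n,0)$. At that point $\lambda_n(t-s)=1$, the function $q_n$
vanishes at every node $t_j=jh_n$, and
$\int_s^tq_n(r)\,dr=\lambda_n^{\alpha-1}\le1$. The value is therefore
\[
e^{-1}\big(1-\exp(-\lambda_n^{\alpha-1})\big)
\ge\frac{\lambda_n^{\alpha-1}}{2e}=\frac1{2e\,n^\theta}.\qedhere
\]
\end{proof}

If $\beta<2\alpha-1$, then $\theta<\beta$, so \eqref{eq:intro1} fails, and
with it \eqref{eq:intro2}. If $\beta=2\alpha-1$, then $\theta=\beta$, and the
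rate of Theorem~\ref{thm:prop} is attained.

\begin{thebibliography}{99}

\bibitem{FLM}
D.~Feyel, A.~de La Pradelle, G.~Mokobodzki,
A non-commutative sewing lemma,
\emph{Electron. Commun. Probab.} \textbf{13} (2008), 24--34; arXiv:0706.0202.

\bibitem{GHN}
A.~Gerasimovi\v cs, A.~Hocquet, T.~Nilssen,
Non-autonomous rough semilinear PDEs and the multiplicative Sewing Lemma,
\emph{J. Funct. Anal.} \textbf{281} (2021), 109200; arXiv:1907.13398.

\bibitem{HO}
M.~Hochbruck, A.~Ostermann,
Exponential integrators,
\emph{Acta Numer.} \textbf{19} (2010), 209--286.

\bibitem{IT}
T.~Ichinose, H.~Tamura,
Error estimate in operator norm of exponential product formulas for
propagators of parabolic evolution equations,
\emph{Osaka J. Math.} \textbf{35} (1998), 751--770.

\bibitem{Kato}
T.~Kato,
Integration of the equation of evolution in a Banach space,
\emph{J. Math. Soc. Japan} \textbf{5} (1953), 208--234.

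\bibitem{KW}
F.~K\"uhnemund, M.~Wacker,
Commutator conditions implying the convergence of the Lie--Trotter products,
\emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 3569--3582.

\bibitem{NSZ-Remarks}
H.~Neidhardt, A.~Stephan, V.~A.~Zagrebnov,
Remarks on the operator-norm convergence of the Trotter product formula,
\emph{Integral Equations Operator Theory} \textbf{90} (2018);
arXiv:1703.09536.

\bibitem{NSZ}
H.~Neidhardt, A.~Stephan, V.~A.~Zagrebnov,
Trotter product formula and linear evolution equations on Hilbert spaces,
in: \emph{Analysis and Operator Theory}, Springer, 2019; arXiv:1901.02205.

\bibitem{NSZ-Banach}
H.~Neidhardt, A.~Stephan, V.~A.~Zagrebnov,
Convergence rate estimates for Trotter product approximations of solution
operators for non-autonomous Cauchy problems,
\emph{Publ. Res. Inst. Math. Sci.} \textbf{56} (2020), 83--135.
Theorem numbers refer to arXiv:1612.06147.

\bibitem{RS}
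M.~Reed, B.~Simon,
\emph{Methods of Modern Mathematical Physics IV: Analysis of Operators},
Academic Press, 1978.

\bibitem{Trotter}
H.~F.~Trotter,
On the product of semi-groups of operators,
\emph{Proc. Amer. Math. Soc.} \textbf{10} (1959), 545--551.

\bibitem{Zag}
V.~A.~Zagrebnov,
Solution operator for non-autonomous perturbation of Gibbs semigroup,
arXiv:2001.07377 (2020).

\end{thebibliography}
\end{document}
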